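\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Jac}{\mathcal J}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\app}{{\rm app}}
\newcommand{\inn}{{\rm in}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Infinite loss of regularity for NLS]
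{Infinite loss of regularity at every negative regularity for nonlinear
Schr\"odinger equations with high powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhimani and Carles proved norm inflation with infinite loss of regularity for
the Schr\"odinger equation on $\R^d$ with nonlinearity
$\pm|\psi|^{2\si}\psi$, in all Fourier-Lebesgue and modulation spaces of
regularity $s<-1/(2\si+1)$. They conjectured that $s<0$ suffices if
$d\si\ge2$, and $s<-1/2$ if $d=\si=1$. We prove this conjecture for $d\ge3$ and
all large $\si$, and for $d=\si=1$. In Sobolev spaces, and in a range of the
other spaces, we reach $s<0$ in every dimension as soon as $\si\ge4$. The
proofs use a thin and fast wave packet to modify the phase of a slow wave. We
show that such a packet can be produced from small data by a chain of
parametric amplifications.
\end{abstract}
\maketitle

\section{Introduction}

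\subsection{General setting}
This paper is concerned with the equation
\begin{equation}\label{nls}
i\partial_t\psi+\frac12\Delta\psi=\mu|\psi|^{2\si}\psi,\qquad x\in\R^d,
\end{equation}
where $\si\in\N$ and $\mu=\pm1$. All our results hold for both signs. We shall
use the invariance of \eqref{nls} under translations, permutations of the
coordinates, and Galilean transforms
$\psi\mapsto e^{iv\cdot x-i|v|^2t/2}\psi(t,x-vt)$.

\begin{definition}
An \emph{inflating sequence} is a sequence of solutions
$\psi_n\in C([0,t_n];\Sch(\R^d))$ to \eqref{nls}, with $t_n\to0$, such that
$|\int\psi_n(t_n)\phi\,dx|\to\infty$ for some $\phi\in C_c^\infty(\R^d)$.
\end{definition}

Along such a sequence, the norm of $\psi_n(t_n)$ diverges in every Sobolev,
Fourier-Lebesgue or modulation space, of any order. If in addition
$\psi_n(0)\to0$ in a space $X$, we therefore have \textbf{norm inflation with
infinite loss of regularity} in $X$.

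Norm inflation goes back to Christ, Colliander and Tao \cite{CCT}; for negative
Sobolev spaces, see Oh \cite{Oh} and Kishimoto \cite{Kis}. Recently Wang
\cite{Wang} obtained blow-up of the $H^s(\R^2)$ norm, for any $s<0$, for the
cubic equation. These results measure the data and the solution in the same
space. Infinite loss of regularity was found by Carles, Dumas and Sparber
\cite{CDS12} in $H^s(\R^d)$, for $d\ge2$ and $s<-1/(2\si+1)$. Another proof is
given in the appendix of \cite{Kis}. On the torus, Carles and Kappeler
\cite{CK} reached $s<0$ if $d\si\ge2$, and $s<-2/3$ if $d=\si=1$. The whole
space is harder, because waves with very different frequencies meet only
briefly.

Bhimani and Carles \cite[Theorems 1.3 and 1.6]{BC} showed that if $d\si\ge2$
and $s<-1/(2\si+1)$, a single sequence of data yields infinite loss of
regularity in all the Fourier-Lebesgue and modulation spaces of order $s$ on
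$\R^d$. They conjectured \cite[Section 1.4]{BC} that the same is true for all
$s<0$, and for $s<-1/2$ when $d=\si=1$.

\subsection{Fourier-Lebesgue spaces}
Let $\|f\|_{\F L^p_s}=\|\langle\xi\rangle^s\hat f\|_{L^p}$, so that
$\F L^2_s=H^s$. Our main result proves the conjecture for large powers.

\begin{theorem}\label{theo:all}
There is an absolute constant $\si_0$ such that for $d\ge3$ and $\si\ge\si_0$,
there exists an inflating sequence with
\[
\|\psi_n(0)\|_{\F L^p_s}\to0,\qquad\forall s<0,\ \forall p\in[1,\infty].
\]
If $d=\si=1$, the same holds with $s<0$ replaced by $s<-1/2$.
\end{theorem}

The first statement is false for $s=0$, by conservation of mass. The second is
false for $s>-1/2$, by the a priori bounds of \cite{KVZ,KT}.

When $p$ is fixed, we can treat all dimensions and much smaller powers. Set
\[
s_*(p)=d\Big(\frac12-\frac1p\Big)_+-\frac1{2\si}
+\frac13\Big(\frac1{\max(p,p')}-\frac1{2\si}\Big)_+ .
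\]

\begin{theorem}\label{theo:fixed}
Let $d,\si\ge1$, $1\le p\le\infty$ and $s<s_*(p)$. Assume that
\begin{equation}\label{eq:notL2}
s<0\ \text{ if }p\le2,\qquad s\le d\Big(\frac12-\frac1p\Big)\ \text{ if }p>2.
\end{equation}
Then for every $\psi_0\in\Sch(\R^d)$, there is an inflating sequence with
$\psi_n(0)\to\psi_0$ in $\F L^p_s$.
\end{theorem}

Note that $s_*(2)=(\si-4)/(6\si)$. Also, if $p\ge2$ and \eqref{eq:notL2} fails,
then $\F L^p_s\hookrightarrow L^2$, and the mass is conserved. This gives:

\begin{corollary}
Let $d\ge1$. An inflating sequence whose data tend to zero exists
\begin{enumerate}
\item in $H^s$, for $\si\ge4$, if and only if $s<0$;
\item in $\F L^p_s$, for $\si\ge4$ and $p\ge\si/(\si-2)$, whenever $s<0$;
\item in $\F L^p_s$, for $2<p<\si/2$, if and only if
$s\le d(\frac12-\frac1p)$;
\item in $H^s$, for $\si=2$ if $s<-1/6$, and for $\si=3$ if $s<-1/18$.
\end{enumerate}
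\end{corollary}

In the last point, the thresholds of \cite{CDS12,BC} are $-1/5$ and $-1/7$.

\subsection{Modulation spaces}
Fix a window $w\in C_c^\infty(\R^d)\setminus\{0\}$, and let
\[
V_wf(x,\xi)=\int f(y)\overline{w(y-x)}e^{-iy\cdot\xi}dy,\qquad
\|f\|_{M^{p,q}_s}
=\big\|\langle\xi\rangle^s\|V_wf\|_{L^p_x}\big\|_{L^q_\xi}.
\]

\begin{theorem}\label{theo:mod}
In Theorem~\ref{theo:all}, the data can be chosen to tend to zero also in
$M^{p,q}_s$, for all $p,q\in[1,\infty]$ and the same values of $s$. In
Theorem~\ref{theo:fixed}, they can be chosen to converge also in $M^{r,q}_s$,
for all $r\in[1,\infty]$ and $q\ge p$.
\end{theorem}

\subsection{Comments and outline of the paper}
We do not prove the whole conjecture. For $d\si\ge2$, we do not settle its form
covering all $p$ at once when $d\le2$ or $\si<\si_0$, nor its Sobolev case when
$\si\le3$. Our $\si_0$ is very large, and we have not tried to reduce it.

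In \cite{CDS12,BC}, the zero mode is forced directly by high frequencies.
Instead, we start from a large wave which is small in negative norms because it
oscillates, and we remove its oscillations. A packet of height $H$, thickness
$1/L$ and speed $W$ which crosses this wave shifts its phase by about
$H^{2\si}/(LW)$, so we take $H^{2\si}\approx LW$. The packet keeps its shape
during the crossing if $H^\si/W\ll1/L$, that is, if $L\ll W^{1/3}$. Its $L^2$
norm can thus be brought down to about $W^{(4-\si)/(6\si)}$. This explains
Theorem~\ref{theo:fixed}.

For $s$ close to $0$, such a packet is large in $\F L^1_s$. In
Theorem~\ref{theo:all}, it has to be created by the equation. Inside a packet,
the coupling between weak waves is greatly enhanced. A packet can therefore
make two plane waves of size one amplify a tiny converging wave, which then
focuses into a higher packet. This process can be repeated.

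That a high mode drives the phase of a low mode was used on the circle in
\cite{CCTper}. Resonant rectangles are used as in \cite{CDS10,CDS12}, and
parametric amplification is classical in nonlinear optics. Chains in which each
layer amplifies the next one occur in fluid mechanics, e.g.\ in \cite{CMZ}.
Quadratic phases are also used in \cite{Wang}. From Grenier \cite{Gre} we
borrow the use of a complex amplitude together with a nonlinear phase. From
G\'erard \cite{Ger} and Thomann \cite{Tho} we borrow the idea of beating an
exponential instability by an exponentially accurate expansion.

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:wkb} the
geometric optics framework. Theorem~\ref{theo:fixed} and the case $d=\si=1$ are
proved in Section~\ref{sec:fixed}, and the rest of Theorem~\ref{theo:all} in
Section~\ref{sec:all}. In both cases we prove the version stated in
Theorem~\ref{theo:mod}.

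\subsubsection*{Notations}
We write $x=(x_1,x')$ and $F(z)=|z|^{2\si}z$. Each construction depends on a
parameter $\Lambda\to\infty$. Limits refer to $\Lambda$, and the constants in
$C$, $O(\cdot)$, $\lesssim$ and $\approx$ may depend on anything but $\Lambda$.

\section{Preliminary: embeddings and stability}\label{sec:prelim}

Let $\Sigma=H^{2d+1}\cap\F H^{2d+1}$. This is an algebra, with norm
$\sum_{|\alpha|+|\beta|\le2d+1}\|x^\beta\partial^\alpha f\|_{L^2}$.

\begin{lemma}\label{lem:mod}
\begin{enumerate}
\item $M^{1,p}_s\hookrightarrow M^{r,q}_s\cap\F L^q_s$ for $r\ge1$ and
$q\ge p$.
\item $\|f\|_{M^{1,p}_s}\lesssim\|f\|_{\F L^p_s}$ for $f$ supported in a fixed
ball.
\item $\Sigma\hookrightarrow M^{1,1}_d$.
\item $\|e^{i\xi\cdot x}f\|_{M^{1,1}_s}\lesssim\langle\xi\rangle^s\|f\|_\Sigma$
for $-1\le s\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusions between modulation spaces are standard \cite{Gro}. If
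$\int w\neq0$, then $\int V_wf\,dx$ is a nonzero multiple of $\hat f$, which
gives (1). In (2), $V_wf$ vanishes for large $x$, and
$|V_wf|\lesssim|\hat f|*|\hat{\bar w}|$. Point (3) follows from
$\|\langle(x,\xi)\rangle^{2d+1}V_wf\|_{L^2}\lesssim\|f\|_\Sigma$ and the
Cauchy-Schwarz inequality. Point (4) follows from (3) and Peetre's inequality.
\end{proof}

Our approximate solutions $\psi_\app$ are smooth and compactly supported in
$x$, continuous and piecewise smooth in $t$. We call $\psi_\app$ \emph{accurate
to order $J$} on an interval if, uniformly on that interval,
\[
\Big\|\Big(i\partial_t+\frac12\Delta\Big)\psi_\app-\mu F(\psi_\app)\Big\|_\Sigma
=O(e^{-KJ})\quad\text{for every }K>0.
\]

\begin{lemma}\label{lem:stab}
Fix $n\ge0$ and $c>0$. Let $0=t_0<\dots<t_{n+1}\le1$, $I_j=[t_j,t_{j+1}]$, and
$\Lambda^c\le J_0\le\dots\le J_n$. Assume that on $I_j$, $\psi_\app$ is
accurate to order $J_j$, and that for some $B_j\ge1$,
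\[
|\partial_x^\alpha\psi_\app|\lesssim B_j\Lambda^{|\alpha|}\quad
(|\alpha|\le2d+1),\qquad B_j^{2\si}|I_j|\lesssim J_j.
\]
Then for large $\Lambda$, \eqref{nls} has a solution
$\psi\in C([0,t_{n+1}];\Sch)$ with $\sup_t\|\psi-\psi_\app\|_\Sigma\to0$.
\end{lemma}
\begin{proof}
We solve \eqref{nls} \emph{backward} from $\psi_\app(t_{n+1})$. Set
$u=\psi-\psi_\app$ and
\[
\|u\|_\Lambda=\sum_{|\alpha|+|\beta|\le2d+1}\Lambda^{-|\alpha|-|\beta|}
\|x^\beta\partial^\alpha u\|_{L^2}.
\]
Multiplication by $\psi_\app$ has norm $O(B_j)$ for this norm, and
$\|u_1u_2\|_\Lambda\lesssim\Lambda^{4d+2}\|u_1\|_\Lambda\|u_2\|_\Lambda$.
Commuting with $\Delta$ does not increase $|\alpha|+|\beta|$. So as long as
$\|u\|_\Lambda\le\Lambda^{-4d-2}$, the energy estimate yields
$|\frac d{dt}\|u\|_\Lambda|\le CB_j^{2\si}\|u\|_\Lambda+O(e^{-KJ_j})$ on $I_j$.
An error made on $I_j$ is amplified only on $I_0,\dots,I_j$. Hence
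$\|u\|_\Lambda\lesssim\sum_je^{(C-K)J_j}$, with $C$ independent of $K$. This is
smaller than any power of $1/\Lambda$, and a continuity argument concludes.
Schwartz regularity persists since $\psi$ stays bounded.
\end{proof}

\section{Geometric optics with exponentially small error}\label{sec:wkb}

\subsection{A functional framework}
Let $\G_c$ be the set of compactly supported functions which belong to every
Gevrey class of order larger than one. It contains cutoffs and mollifiers
\cite[Section 1.3]{Hor}. Fix $0<\nu\le1$. For a function of $x$, we write
$f\in\G(A,E)$ if
\[
|\partial^\alpha f|\le CA(CE)^{|\alpha|}|\alpha|!^{1+\nu}\quad
\text{for all }\alpha.
\]

Now consider functions of $(\tau,x)\in[\tau_-,\tau_+]\times\R^d$. Given
$E_0,E\ge1$, let $Z_0=E_0^{-1}\partial_\tau$ and $Z_i=E^{-1}\partial_i$ for
$1\le i\le d$. Given a Lipschitz weight $\omega(\tau)$ with $0\le\omega\le C$
and $\omega'\ge1$, define, for $0<r\le1$ and $\lambda\ge0$,
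\[
|f|_{m,\lambda}=\max_{|\alpha|=m}\sup e^{-\lambda\omega}|Z^\alpha f|,\qquad
\|f\|_{r,\lambda}=\sum_{m\ge0}\frac{r^m}{m!^{1+\nu}}|f|_{m,\lambda}.
\]
We write $\|f\|_r=\|f\|_{r,0}$ and $\|Zf\|_r=\sum_{i=0}^d\|Z_if\|_r$. We have
\begin{align}
\|fh\|_{r,\lambda}&\le\|f\|_r\|h\|_{r,\lambda},\label{eq:prod}\\
\|Z_if\|_{r',\lambda}&\le C(r-r')^{-1-\nu}\|f\|_{r,\lambda}\qquad(r'<r),
\label{eq:der}\\
\|e^h\|_r&\le e^{\|Zh\|_r}\sup|e^h|.\label{eq:exp}
\end{align}
These follow respectively from Leibniz's formula, from maximizing
$(m+1)^{1+\nu}(r'/r)^m$ in $m$, and from Fa\`a di Bruno's formula. For a
trigonometric polynomial $f=\sum f_ke^{ik\cdot\theta}$ we use the norm
$\sum(1+|k|)^{2d+3}\|f_k\|_{r,\lambda}$. It also satisfies
\eqref{eq:prod} and \eqref{eq:der}.

A function is \emph{$\eta$-thin} if, for each value of $x_1$, its support
involves only a set of times of measure $O(\eta)$.

\begin{lemma}\label{lem:transport}
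Let $f=(f_l)$ solve the finite system
\[
(\partial_\tau+v_l(\tau)\cdot\nabla)f_l+(\A f)_l=h_l,\qquad
f_{|\tau=\tau_-}=0,
\]
where $\A(\tau,x)$ is real-linear and $dE\sum_l\|v_l\|_r+\|\A\|_r\le E_0/4$.
Assume either that $\A=0$, in which case we set $B=1$, or that:
\begin{itemize}
\item all the $v_l$ are orthogonal to $e_1$;
\item for each $x_1$, the forward propagator is bounded by $B$ on
$L^\infty_{x'}$;
\item $\A$ is $\eta$-thin, and $B\eta\|Z\A\|_r\to0$.
\end{itemize}
Then $\|f\|_{r,\lambda}\lesssim(B\kappa+E_0^{-1})\|h\|_{r,\lambda}$, uniformly
in $\lambda$, where one may take
\begin{enumerate}
\item $\kappa=R^{-1}(1+\lambda)^{-1}$, if $\omega'\ge R$ on $\supp h$ ($R=1$ is
always allowed);
\item $\kappa=\eta$, if $h$ is $\eta$-thin and all the $v_l$ are orthogonal to
$e_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $|\alpha|=m$. If $\alpha_0=0$, then $Z^\alpha$ commutes with the vector
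fields and $Z^\alpha f$ vanishes initially. Duhamel's formula gives
\[
e^{-\lambda\omega}|Z^\alpha f|\lesssim B\kappa|h|_{m,\lambda}
+B\eta\sum_{i\ge1}\binom mi|\A|_{i,0}|f|_{m-i,\lambda}.
\]
If $\alpha_0\ge1$, the equation itself gives
\[
e^{-\lambda\omega}|Z^\alpha f|\le E_0^{-1}|h-\A f|_{m-1,\lambda}
+\frac{dE}{E_0}\sum_{l,i}\binom{m-1}i|v_l|_{i,0}|f|_{m-i,\lambda}.
\]
Multiply by $r^m/m!^{1+\nu}$ and sum over $m\le M$. The terms containing $f$
contribute at most $\frac14+o(1)$ times the left hand side. Absorb them, and
let $M\to\infty$.
\end{proof}

We fix a small $r_*>0$, independent of $\Lambda$, and call $c$ \emph{bounded}
if $\|c\|_{3r_*}\lesssim1$. Coefficients matter only near the supports of the
amplitudes, and we tacitly cut them off elsewhere. The symbol $\E_m(f)$ denotes
any expression built from bounded functions and from the $Z^\alpha f$,
$|\alpha|\le m$, by a fixed number of sums, products, conjugations and
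multipliers $(f_k)\mapsto(c_kf_k)$, with uniformly bounded $c_k$.

\begin{lemma}\label{lem:iter}
Let $J\in\N$ and $\gamma>0$ satisfy $\gamma^{1/2}J^{6\nu}\to0$. Assume that
each component of $\mathcal T(f)$ is a finite sum of terms of the form
$\mathcal B_m\E_m(f)$ with $m\le2$, or $Z_i\mathcal B_1\E_0(f)$. Here
$\mathcal B_m$ is real-linear and satisfies, on the linear span of the
expressions to which it is applied,
\[
\|\mathcal B_mh\|_{r,\lambda}\lesssim\gamma(1+\lambda)^{-m}\|h\|_{r,\lambda},
\qquad r\le3r_*,\quad0\le\lambda\le J.
\]
Then $f=\mathcal T^J(0)$ satisfies $\|f\|_{r_*}\lesssim\gamma^{1/2}$ and
$\|f-\mathcal T(f)\|_{r_*}\le(C\gamma^{1/2})^J$.
\end{lemma}
\begin{proof}
Let $f^j=\mathcal T^j(0)$, $r_j=r_*(1+j^{-\nu})$ and
$d_j=\|f^j-f^{j-1}\|_{r_j,j-1}$. By \eqref{eq:der}, for $j\le J$, one derivative
between the radii $r_j$ and $r_{j+1}$ costs at most
$Cj^{(1+\nu)^2}\le CjJ^{3\nu}$.

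We claim that $d_j\le\gamma^{j/2}$ for $j\le J+1$. We have $d_1\lesssim\gamma$.
If the claim holds up to $j\le J$, then for $|\alpha|\le2$ and
$j'\in\{j-1,j\}$,
\[
\|f^{j'}\|_{r_j}+\|Z^\alpha f^{j'}\|_{r_{j+1}}
\le C\sum_{i\ge1}i^8e^{Ci}\gamma^{i/2}\le C\gamma^{1/2}\le1.
\]
By \eqref{eq:prod}, it follows that
$\|\E_m(f^j)-\E_m(f^{j-1})\|_{r_{j+1},j-1}\le C(jJ^{3\nu})^md_j$. For $m=0$
this also holds at the radius $r_j$, which leaves room for the factor $Z_i$.
Since $\mathcal B_m$ gains $\gamma j^{-m}$, we get
$d_{j+1}\le C\gamma J^{6\nu}d_j\le\gamma^{1/2}d_j$, with $C$ independent of
$j$. This proves the claim. The lemma follows because $\omega\le C$.
\end{proof}

\subsection{Construction of approximate solutions}\label{sec:profiles}
In the time variable $\tau=t/\eps$, equation \eqref{nls} reads
$i\partial_\tau\psi+\frac\eps2\Delta\psi=\mu\eps F(\psi)$. Let
$S=(S_0,S_1,\dots)$ be finitely many solutions to
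$\partial_\tau S_l+\frac12|\nabla S_l|^2=0$. We look for
\[
\psi_\app=\sum_ka_ke^{ik\cdot\theta},\qquad
\theta_0=\frac{S_0}\eps+\varphi,\qquad\theta_l=\frac{S_l}\eps\quad(l\ge1),
\]
where $\varphi$ is real, and $k$ runs over the integer vectors with
$\sum k_l=1$. Let
\[
S_k=k\cdot S,\qquad D_k=\partial_\tau+\nabla S_k\cdot\nabla,\qquad
\Omega_k=\partial_\tau S_k+\tfrac12|\nabla S_k|^2,
\]
\[
\mathcal L_ka=i\big(D_k+\tfrac12\Delta S_k\big)a-k_0(D_k\varphi)a
+\tfrac\eps2(\nabla+ik_0\nabla\varphi)^2a.
\]
The equation holds if $(\mathcal L_k-\Omega_k/\eps)a_k=\mu\eps F_k$ for all
$k$, where the $F_k$ are the Fourier coefficients of $F(\psi_\app)$ with
respect to $\theta$.

In our applications, $\Omega_k\equiv0$ for finitely many \emph{characteristic}
vectors, which we label by $l=0,1,\dots$. The label $l=0$ corresponds to
$(1,0,\dots,0)$, and the others have $k_0=0$. Write $F_l=F_l^c+F_l^*$, where
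$F^c_l$ involves only characteristic amplitudes. With
$u=\sum_{l\ge1}a_le^{iS_l/\eps}$ viewed as a function of $\theta$, the binomial
formula gives $F_0^c=Pa_0$ and
\begin{equation}\label{eq:binom}
\begin{aligned}
P&=\sum_{m=0}^\si\tbinom{\si+1}m\tbinom\si m|a_0|^{2\si-2m}
\langle|u|^{2m}\rangle,\\
F^c_l&=\sum_{m=0}^\si\tbinom{\si+1}{m+1}\tbinom\si m|a_0|^{2\si-2m}
(|u|^{2m}u)_l\qquad(l\ge1).
\end{aligned}
\end{equation}
Here $\langle\cdot\rangle$ is the mean in $\theta$, so $P$ is real. It is thus
enough to solve
\begin{align}
D_0\varphi+\tfrac\eps2|\nabla\varphi|^2&=-\mu\eps P,\label{eq:phi}\\
i\big(D_0+\tfrac12\Delta S_0\big)a_0
+\tfrac\eps2(\Delta+2i\nabla\varphi\cdot\nabla+i\Delta\varphi)a_0
&=\mu\eps F_0^*,\label{eq:a0}\\
i\big(D_l+\tfrac12\Delta S_l\big)a_l+\tfrac\eps2\Delta a_l
&=\mu\eps F_l\qquad(l\ge1),\label{eq:al}\\
\eps\Omega_k^{-1}(\mathcal L_ka_k-\mu\eps F_k)&=a_k
\qquad(\Omega_k\not\equiv0).\label{eq:ak}
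\end{align}

We shall rewrite this system as $f=\mathcal T(f)$, by integrating the first
three equations, and take $f=\mathcal T^J(0)$. The defect in each equation is
then a differential expression of order at most one in $f-\mathcal T(f)$. Its
coefficients, the derivatives of the phases and the supports will be
polynomially bounded in $\Lambda$, while $J\ge\Lambda^c$. The weight
$(1+|k|)^{2d+3}$ absorbs $\Omega_k$ and $2d+1$ derivatives. Hence \emph{when
Lemma~\ref{lem:iter} applies, $\psi_\app$ is accurate to order $J$}.

To control the supports, we attach a closed \emph{tube} in space-time to each
characteristic vector. We require that at each point, $a_k=0$ unless $k$ is an
affine combination of the characteristic vectors whose tubes contain that
point. This property is preserved by $F$ and by differentiation. Suppose that
\begin{equation}\label{eq:tubes}
\parbox{.85\textwidth}{if a characteristic vector is an affine combination of
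other ones, then its tube contains the intersection of their tubes.}
\end{equation}
Then $F_l$ is supported in the tube $l$. The property is therefore also
preserved by integration along vector fields which leave the tubes invariant,
and it holds for all the iterates.

\section{Phase shift by a thin packet}\label{sec:fixed}

\begin{proposition}\label{prop:shift}
Let $s<s_*(p)$, $v\in\G_c$ and $\epsilon_0>0$, and let $\vartheta$ be real and
continuous. There are Schwartz solutions $\psi^\eps$ to \eqref{nls} on
$[0,t^\eps]$, with $t^\eps\approx\eps$, such that as $\eps\to0$,
\[
\psi^\eps(0)\to v\ \text{ in }M^{1,p}_s,\qquad
\psi^\eps(t^\eps)\to\tilde v\ \text{ in }\mathcal D',\qquad\text{where }
\|\tilde v-e^{i\vartheta}v\|_{L^1}\le\epsilon_0.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the packet.} Since $s<s_*(p)$, there is $0<\beta<1/3$ with
\begin{equation}\label{eq:beta}
s<d\Big(\frac12-\frac1p\Big)_+-\frac{1+\beta}{2\si}+\frac\beta{\max(p,p')}.
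\end{equation}
Let
\[
\Lambda=1/\eps,\qquad J=L=\lfloor\eps^{-\beta}\rfloor,\qquad
H^{2\si}=L/\eps,\qquad\gamma=(\eps L^3)^{1/4}+H^{-2},
\]
and fix $\nu$ such that $\gamma^{1/2}L^{6\nu}\to0$. We use two phases, $S_1=0$
and $S_0$, and coordinates $z=(z_0,z_1,z')$, defined as follows.
\begin{itemize}
\item If $p\le2$: $\varkappa=0$, $S_0=x_1-\tau/2$, and $(\tau,x)=z$.
\item If $p>2$: $\varkappa=1$, $S_0=|x|^2/(2+2\tau)$, $\tau=e^{z_0}-1$ and
$x=e^{z_1}(1,z')$. In this case we translate $v$ and $\vartheta$ so that
$\supp v\subset\{x_1>0\}$.
\end{itemize}
In both cases,
\[
\partial_\tau=e^{-\varkappa z_0}\partial_{z_0},\qquad
D_0=e^{-\varkappa z_0}X,\quad X=\partial_{z_0}+\partial_{z_1},\qquad
\Delta S_0=\varkappa de^{-\varkappa z_0}.
\]
Moreover $\Omega_k=\frac12k_0(k_0-1)|\nabla S_0|^2$, and $\nabla S_0\ne0$.

Suppose that $\xi_0<z_1<\xi_0+\ell$ on $\supp v$. Let $T=\ell+1$ and
$\xi_i=\xi_0+i\ell/n$. Take $0\le\chi\in\G_c(\R)$ with
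$(\si+1)\int\chi^{2\si}=1$, and real functions $g_1,\dots,g_n\in\G_c(\R^{d-1})$
(constants if $d=1$). The translation, $n$ and the $g_i$ do not depend on
$\eps$; they are chosen in Step 4. For $0\le z_0\le T$, set
\[
a=e^{-\varkappa dz_0/2}\sum_{i=1}^n\chi\big(L(z_1-z_0+T-\xi_i)\big)g_i(z').
\]
This function is $L^{-1}$-thin, and $(D_0+\frac12\Delta S_0)a=0$. Define
$\varphi^0$ and $\Theta$, both zero at $\tau=0$, by
\[
D_0\varphi^0=-\mu a^{2\si},\qquad\partial_\tau\Theta=-\mu(\si+1)La^{2\si}.
\]
We use the norms of Section~\ref{sec:wkb} in the variables $z$, with $E=L$,
$E_0=4dL$ and $\omega=z_0$. By Lemma~\ref{lem:transport}, the functions
$\varphi^0$, $\Theta$ and $e^{\pm i\Theta}$ are bounded. The tubes are
$\supp a$ and $[0,T]\times\supp v$. They are disjoint at $\tau=0$, and
\eqref{eq:tubes} is void.

\emph{Step 2: the iteration.} We take as unknown
$f=(f_0,f_1,f_\varphi,f_*)$, where
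\[
a_0=H(a+\gamma f_0),\qquad a_1=e^{i\Theta}(v+f_1),\qquad
f_\varphi=Z(\varphi/L-\varphi^0),
\]
and the non-characteristic part of $\psi_\app$ is $H\eps L\gamma^{-1}f_*$.
Since $H^2\le L/\eps$, we have
\begin{equation}\label{eq:small}
H\eps L\gamma^{-1}\le(\eps L^3)^{1/2}\gamma^{-1}\le\gamma.
\end{equation}
Each derivative costs a factor $L$, and the first derivatives of $\varphi$ are
of the form $L^2\E_0$. We claim that \eqref{eq:phi}--\eqref{eq:ak} become
\begin{align*}
X(\varphi/L-\varphi^0)&=\gamma\E_0,&
X(e^{\varkappa dz_0/2}f_0)&=\gamma(\E_1+L^{-1}\E_2),\\
\partial_{z_0}f_1&=\gamma(L\E_0^\flat+L^{-1}\E_2),&
f_*&=\gamma(\E_0+L^{-1}\E_1+L^{-2}\E_2),
\end{align*}
where $\E_0^\flat$ is an expression $\E_0$ supported in $\supp a$. Let us check
the four equations in turn.
\begin{itemize}
\item In \eqref{eq:phi}, $\eps L^{-1}|\nabla\varphi|^2=\eps L^3\E_0$, and
$H^{-2\si}P-a^{2\si}=\gamma\E_0$.
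\item In \eqref{eq:a0} divided by $H\gamma$, the Laplacian gives
$\eps L^2\gamma^{-1}\E_2$. The terms with $\varphi$ give
$\eps L^3\gamma^{-1}\E_1$, and $F_0^*$ gives $\eps L^2\gamma^{-2}\E_0$.
\item In \eqref{eq:al}, $\partial_\tau\Theta$ cancels the term $m=0$ of
\eqref{eq:binom}, up to $\gamma L\E_0^\flat$. The terms $0<m<\si$ give
$H^{-2}L\E_0^\flat$, and $F_1^*$ gives $\gamma L\E_0^\flat$ by
\eqref{eq:small}. The term $m=\si$ and the Laplacian give $\eps L^2\E_2$.
\item In \eqref{eq:ak}, the source gives $\gamma\E_0$, and
$\eps\Omega_k^{-1}\mathcal L_k$ gives
$\eps L^2\E_0+\eps L\E_1+\eps^2L^2\E_2$.
\end{itemize}
Integrate the first three equations from $z_0=0$, and then apply $Z$ to the
first one. By Lemma~\ref{lem:transport}, the resulting map $\mathcal T$
satisfies the assumptions of Lemma~\ref{lem:iter}. By construction, the
component $f_\varphi$ of each iterate comes from a real phase $\varphi$ which
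vanishes at $\tau=0$.

We obtain $\psi_\app$, accurate to order $L$ on a time interval
$[0,t^\eps]$ with $H^{2\si}t^\eps\lesssim L$. It satisfies
$|\partial^\alpha\psi_\app|\lesssim H\eps^{-|\alpha|}$ for $|\alpha|\le2d+1$.
Lemma~\ref{lem:stab} provides the solution $\psi^\eps$. Since $s<d$,
Lemma~\ref{lem:mod} shows that it suffices to prove the two limits for
$\psi_\app$.

\emph{Step 3: the data.} We have $\psi_\app(0)=v+h$, where
$h=Hae^{iS_0/\eps}|_{\tau=0}$. As a function of $x$, $a(0)$ is supported in $n$
boxes of size $C/L\times C\times\dots\times C$. Only the derivatives in $x_1$
cost a factor $L$. Hence $\|\widehat{a(0)}\|_{L^1}\lesssim1$. Recall that
$|\F(e^{i|x|^2/2\eps})|=C\eps^{d/2}$. It follows that
\[
\|\hat h\|_{L^2}\lesssim HL^{-1/2},\qquad
\|\hat h\|_{L^1}\lesssim H\ \text{ if }\varkappa=0,\qquad
\|\hat h\|_{L^\infty}\lesssim H\eps^{d/2}\ \text{ if }\varkappa=1.
\]
By non-stationary phase, $\hat h=O(\eps^\infty\langle\xi\rangle^{-\infty})$
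outside a region $|\xi|\approx1/\eps$. Interpolation gives
\[
\|h\|_{\F L^p_s}\lesssim HL^{-1/\max(p,p')}\eps^{d(1/2-1/p)_+-s}.
\]
This tends to zero by \eqref{eq:beta}. By Lemma~\ref{lem:mod}, $h\to0$ in
$M^{1,p}_s$.

\emph{Step 4: the final state.} Let $z_0=T$. The derivatives of order $m$ of
$a_0e^{i\varphi}$ are $O(HL^{2m})$, and $\eps L^2\le\eps^{1/3}$. So the packet
tends to zero in $\mathcal D'$, by non-stationary phase. The function $f_1$ and
the non-characteristic part tend to zero uniformly. Finally $\Theta$ converges
almost everywhere on $\supp v$ to
\[
\Theta_\infty=-\mu\sum_{i:\ \xi_i>z_1}e^{c(\xi_i-z_1)}B_i(z'),\qquad
c=\varkappa(d\si-1),\quad B_i=e^{-cT}g_i^{2\si}.
\]
Thus $\psi_\app\to\tilde v=e^{i\Theta_\infty}v$ in $\mathcal D'$.

By descending induction on $i$, there are measurable $B_i$ with values in
$[0,2\pi)$ such that $\Theta_\infty(\xi_i-0,z')=\vartheta(\xi_i,z')$ modulo
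$2\pi$. Then $|\Theta_\infty|\le2\pi ne^{c\ell}$. Between two consecutive
$\xi_i$, the function $\Theta_\infty$ therefore varies by at most
$2\pi c\ell e^{c\ell}$. This is zero if $\varkappa=0$. If $\varkappa=1$, we make
it as small as we wish by translating $v$ far in the direction $e_1$, since
$z_1=\log x_1$. Next we take $n$ large, so that $e^{i\Theta_\infty}$ is
uniformly close to $e^{i\vartheta}$ on $\supp v$. Last, we approximate each
$e^{cT}B_i$ in $L^1_{\rm loc}$ by some $g_i^{2\si}$, with $g_i\in\G_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fixed}]
Condition \eqref{eq:notL2} means that $\ell^p_s(\Z^d)$ does not embed into
$\ell^2$. So there are finitely supported sequences $(c_m)$ which are
arbitrarily small in $\ell^p_s$ and arbitrarily large in $\ell^2$. Fix
$\chi\in\G_c\setminus\{0\}$ and $0\le\phi\in C_c^\infty$ with $\phi=1$ on
$\supp\chi$. Set $u=\chi\sum\pm c_me^{im\cdot x}$. Then
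$\|u\|_{M^{1,p}_s}\lesssim\|u\|_{\F L^p_s}\lesssim\|c\|_{\ell^p_s}$. By
Khintchine's inequality, $\|u\|_{L^1}\gtrsim\|c\|_{\ell^2}$ for some choice of
the signs.

Since $\G_c$ is dense in $\Sch$, we obtain $v_n\in\G_c$ with $v_n\to\psi_0$ in
$M^{1,p}_s$ and $\int|v_n|\phi\to\infty$. Choose continuous $\vartheta_n$ with
$|\int e^{i\vartheta_n}v_n\phi|\ge\frac12\int|v_n|\phi$. Now apply
Proposition~\ref{prop:shift} with $\epsilon_0=1$, and $\eps=\eps_n$ small
enough. Lemma~\ref{lem:mod}(1) gives all the stated topologies.
\end{proof}

If $d=\si=1$, then $s_*(1)=-1/2$. A diagonal argument in $s$ yields this case
of Theorems~\ref{theo:all} and \ref{theo:mod}.

\section{Infinite loss of regularity in all the spaces at once}\label{sec:all}

In this section $d\ge3$.

\subsection{Parameters}
Fix $n\ge1$ and $M\ge1$, and let $\delta=1/100$. For $H_0\to\infty$, set
\begin{gather*}
H_j=H_0^{(1+\delta)^j},\qquad N_j=H_j^{2\si},\qquad
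J_j=\lfloor N_j^{2\delta}\rfloor,\qquad R_j=H_j^{804},\\
\gamma_j=H_0^{-5^{-j}},\qquad L_0=1,\qquad L_{j+1}=H_j^2H_{j+1}^2,\qquad
\Lambda=N_n^2.
\end{gather*}
Take $g\in\G_c(\R)$ supported in $[-1,1]$, with $0\le g\le1$ and $g=1$ on
$[-\frac12,\frac12]$. We also require $g^{2\si}$ to be affine and nonconstant
on $[0.7,0.8]$. Let $g_j=g(2^j\cdot)$ and $\Gamma_j(x)=\prod_ig_j(x_i)$, so
that $\Gamma_j=1$ on $\supp\Gamma_{j+1}$.

The speed $W_j$ of the $j$-th packet and its gain $G_j$ are related by
\[
G_j=c_\si\frac{H_j^{2\si-2}}{L_jW_j}\int g_j^{2\si-2},\qquad
c_\si=\si\tbinom{\si+1}2 .
\]
We determine them by
\[
e^{\sqrt3G_j}=N_j^{2d+2}\quad(j<n),\qquad W_n=\frac{N_n}{ML_n}.
\]
Thus $N_jH_j^{-7}\le W_j\le N_j$. Let $V_j=W_j/R_j$, $t_0=0$, and
\[
t_j^*=t_j+\frac{10}{V_j},\qquad
t_{j+1}=t_j^*+\Big(1-\frac1{L_{j+1}}\Big)\frac{R_j}{V_j}\quad(j<n),\qquad
t_{n+1}=t_n^*+\frac{10}{V_n}.
\]

On $I_j=[t_j,t_{j+1}]$, a factor is called \emph{moderate} if it is at most
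$H_j^C$ with an \emph{absolute} exponent $C$. Only finitely many such exponents
occur below. We choose $\si_0$ so large that all the moderate factors are at
most $N_j^{\delta/10}$. For instance $N_j/V_j$ and $N_j|I_j|$ are moderate.
Since $N_{j+1}=N_j^{1+\delta}$, we get
\begin{equation}\label{eq:scales}
N_{j+1}|I_j|\le J_j,\qquad\frac{W_{j-1}}{V_j}\le N_j^{-\delta/2},\qquad
W_{j-1}(t_{n+1}-t_j)\to0.
\end{equation}
In each application of Lemma~\ref{lem:iter}, $\gamma$ will be bounded by a
negative power of $H_0$ which does not depend on $\nu$. We fix $\nu$ small
enough for all of them.

\subsection{Isolated beams}
A \emph{beam} is, in a suitable Galilean frame, a function of the form
\[
\Jac^{-1/2}b(t,y)e^{i(\Psi(t,x)+\varphi(t,y))},\qquad
x=y+(t-t^*)\nabla\Psi(y),
\]
where $b$ is supported in a fixed ball and $\Jac=\det\partial x/\partial y$.
For a \emph{plane} beam, $\Psi=0$ and $\Jac=1$. For a \emph{cylindrical} beam,
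$(V,R,t^*)$ is one of the triples $(V_j,R_j,t_j^*)$, and
\[
\Psi=\pm V\varrho(x)-\frac{V^2}2(t-t^*),\quad
\varrho(x)=|(x_2,x_3-R)|,\quad\Jac=1\pm\frac{V(t-t^*)}{\varrho(y)}.
\]
We consider such a beam only while its distance $\approx R\Jac$ to the axis
$\{\varrho=0\}$ tends to infinity. We may multiply $\varphi$ by a fixed cutoff
in $y$ without changing the beam.

\begin{lemma}\label{lem:beam}
Let $I\subset I_i$ be an interval on which $\Jac\ge H_i^{-5}$. Let $N=N_i$,
$1\le E\le H_i^{900}$ and $1\le\Phi\le N^{3\delta}$. At one endpoint of $I$,
prescribe $b^\inn\in\G(A,E)$ and $\varphi^\inn\in\G(\Phi,E)$, and assume
\[
|I|A^{2\si}\sup\Jac^{-\si}\lesssim\Phi N^{-\delta}.
\]
Then these data extend to a beam on $I$ which is accurate to order $J_i$, with
$\supp b(t)\subset\supp b^\inn$ and
\[
b(t)-b^\inn\in\G(AN^{-\delta/2},E),\qquad
\varphi(t)-\varphi^\inn\in\G(\Phi N^{-\delta/2},E).
\]
\end{lemma}
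\begin{proof}
In the variables $(t,y)$, the equations to be solved are
\begin{gather*}
\partial_t\varphi+\tfrac12|\nabla_x\varphi|^2=-\mu\Jac^{-\si}|b|^{2\si},\\
i\partial_tb+\tfrac12\Jac^{1/2}
(\Delta_x+2i\nabla_x\varphi\cdot\nabla_x+i\Delta_x\varphi)(\Jac^{-1/2}b)=0.
\end{gather*}
For $y$ in a fixed complex ball, $\Jac(t,y)/\Jac(t,0)$ is analytic and close to
$1$. On that ball, $\nabla_x$ is $\nabla_y$ multiplied by an analytic matrix of
size $O(1+\Jac^{-1})$, which is moderate. Rescale $I$ to unit length, and set
$b=b^\inn+Af_0$, $\varphi=\varphi^\inn+\Phi f_\varphi$. Since $N|I|$ is
moderate, the system takes the form
$\partial_\tau f=N^{-\delta}\E_0+N^{-1/2}\E_2$. No time derivative occurs on
the right, so we may take for $E_0\ge J_i$ a power of $\Lambda$ large enough to
make the coefficients bounded. Lemmas~\ref{lem:transport} and \ref{lem:iter}
then apply, with $\gamma=N^{-\delta}$.
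\end{proof}

\subsection{A collision}\label{sec:collision}
Fix $j\le n$, and drop this index from $H,N,J,R,L,V,G$. Let $\eps=1/V$ and
$\tau=V(t-t_j^*)\in[-10,10]$. At $\tau=-10$, we are given a packet
$a^\inn e^{i(S_0/\eps+\varphi^\inn)}$ with the following properties.
\begin{enumerate}
\item[(P1)] $a^\inn$ is supported in $|x_1+10R|\le\min(1,C/L)$, $|x'|\le C$.
Moreover
\[
H^{-1}a^\inn-\Gamma_j(L(x_1+10R),x')\in\G(\gamma_j,H^{800}),\qquad
\varphi^\inn\in\G(N^{3\delta},H^{800}).
\]
\item[(P2)] For bounded $x_3$, $S_0$ solves the eikonal equation, and
$N^{\delta/2}(\nabla S_0-Re_1)$ is uniformly bounded and uniformly analytic as
a function of $(R\tau,x)$.
\end{enumerate}
It meets four weak waves, with phases
\[
S_1=x_2-\frac\tau2,\qquad S_2=-x_2-\frac\tau2,\qquad
S_3=-\varrho-\frac\tau2,\qquad S_4=\varrho-\frac\tau2=S_1+S_2-S_3.
\]
We call waves $1$ and $2$ the \emph{pumps}, wave $3$ the \emph{signal}, and
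wave $4$ the \emph{idler}. For bounded $x$ we have $\nabla S_l=v_l+O(1/R)$,
where $(v_1,\dots,v_4)=(e_2,-e_2,e_3,-e_3)$.

The pumps are described by a real $\chi\in\G_c$ supported in $[-1,1]^d$, and a
real linear function $\alpha$, both independent of $H_0$. If $j<n$, we take
$\chi=\Gamma_0$, $\alpha=0$ and $z_*=2/(1-i\mu/\sqrt3)$. If $j=n$, we take
$z_*=0$, and choose $\chi$ and $\alpha$ later.

Let $\ell(0)=0$ and $\ell'(\tau)=1-g(R\tau/4)$, so $\ell=\tau+O(1/R)$, and
$\ell=0$ for $|\tau|\le2/R$. For a function $h(x)$, write
$h^{[l]}=h(x-\ell(\tau)v_l)$. The weak amplitudes at $\tau=-10$ are
\begin{equation}\label{eq:incoming}
a_1=(\chi e^{i\alpha})^{[1]},\quad a_2=(\chi e^{-i\alpha})^{[2]},\quad
a_3=z_*H^{-1}e^{-\sqrt3G}\Gamma_{j+1}^{[3]},\quad a_4=0.
\end{equation}
Let $a=a^\inn(x-R(\tau+10)e_1)$. The tube of the packet is $\supp a$, and the
tube $l\ge1$ is $\{x\in\mathcal K+\ell(\tau)v_l\}$, where
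\[
\mathcal K=\{|x_2|+|x_3|\le2,\ |x_i|\le1\text{ for }i\ne2,3\}.
\]

\begin{proposition}\label{prop:collision}
With these data, there is an approximate solution for $|\tau|\le10$ which is
supported in the five tubes, accurate to order $J$, and satisfies
$|\partial^\beta\psi_\app|\lesssim H\Lambda^{|\beta|}$ for $|\beta|\le2d+1$. At
$\tau=10$, it is the sum of the five characteristic waves, and with
$E=H^{803}$,
\[
a_0\in\G(H,E),\qquad\varphi\in\G(N^{3\delta},E),\qquad
a_1,\dots,a_4\in\G(1,E).
\]
Moreover, at $\tau=10$:
\begin{enumerate}
\item If $j<n$, there is a real $\Theta_3\in\G(H^3,E)$ such that
$He^{-i\Theta_3}a_3-\Gamma_{j+1}^{[3]}\in\G(\gamma_{j+1},E)$.
\item If $j=n$, then $a_1-(\chi e^{i\alpha+i\Theta_\infty})^{[1]}\to0$
uniformly, where
\[
\Theta_\infty(x')=-\mu(\si+1)M\int\Gamma_n^{2\si}\,dx_1 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We apply Section~\ref{sec:profiles} to $S=(S_0,S_1,S_2,S_3)$. We take
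$E=H^{803}$, $E_0=N^{3\delta}$ and
$\omega'=1+R\,\mathbf 1_{|\tau|\le5/R}$.

\emph{Step 1: resonances and supports.} The vector $k$ is determined by $k_0$,
$m=k_1-k_2$ and $k_3$. We have
$2\Omega_k=|\nabla S_k|^2-\sum k_l|\nabla S_l|^2$, and $\nabla S_l\perp e_1$
for $l\ge1$. By (P2),
\[
2\Omega_k=(k_0-1)(k_0R^2+1)+m^2+k_3^2+o(1)|k|^2,
\]
where $o(1)$ holds in the norm $\|\cdot\|_{3r_*}$, uniformly in $k$. The main
part vanishes only if $k_0=1$ and $m=k_3=0$, or if $k_0=0$ and $m^2+k_3^2=1$.
These vectors correspond to $S_0,\dots,S_4$, for which $\Omega_k\equiv0$. For
any other $k$, the main part has modulus $\gtrsim|k|^2$. By a Neumann series,
the functions $|k|^2/\Omega_k$ are then uniformly bounded.

The only affine relation between the five characteristic vectors is the one
given by $S_1+S_2=S_3+S_4$. In the variables $x_3\pm x_2$, the four weak tubes
are the products $[\pm\ell-2,\pm\ell+2]\times[\pm\ell-2,\pm\ell+2]$. So
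\eqref{eq:tubes} holds. The five tubes are disjoint at $\tau=\pm10$. They are
invariant under
\[
X_0=\partial_\tau+R\partial_1,\qquad
X_l=\partial_\tau+\ell'(\tau)v_l\cdot\nabla\quad(l\ge1).
\]
The packet meets the weak tubes only for $|\tau|\le2/R$. At those times the four
weak tubes coincide, and $X_l=\partial_\tau$ for $l\ge1$.

\emph{Step 2: the leading order.} Let $\eta=1/(LR)$ and
\[
Q_0=\eps c_\si H^{2\si-2}g_j^{2\si-2}\big(L(x_1-R\tau)\big),\qquad
Q=Q_0\,\chi^2\prod_{i\ge2}g_j^{2\si-2}(x_i).
\]
These functions are $\eta$-thin, with norms $O(G/\eta)$. Set
\[
\zeta=\int_{-\infty}^\tau Q_0\,d\tau'\in[0,G],\qquad
\rho=H^{-1}e^{\sqrt3(\zeta-G)}.
\]
On the weak tubes, $\zeta=0$ at $\tau=-10$ and $\zeta=G$ at $\tau=10$. For
$l\ge1$, define $\Theta_l$ by
\[
X_l\Theta_l=-\mu\big((\si+1)\eps|a|^{2\si}+3Q\big),
\]
with respective values $\alpha^{[1]}$, $-\alpha^{[2]}$, $0$, $0$ at $\tau=-10$.

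The source is $\eta$-thin, of size $H^2G/\eta$. By (P1), applying $Z$ to it
gains a factor $H^{-3}$. Lemma~\ref{lem:transport} applied to $Z_i\Theta_l$,
$i\ge1$, and the equation itself for $Z_0\Theta_l$, give
$\|Z\Theta_l\|_{3r_*}\to0$. Likewise $\|Z\zeta\|_{3r_*}\to0$. By
\eqref{eq:exp}, the functions $e^{\pm i\Theta_l}$, $H\rho$ and
$e^{-2\sqrt3\zeta}$ are bounded. By Step 1, we have
$\Theta_1+\Theta_2=\Theta_3+\Theta_4$ where the packet meets the weak tubes.

Consider the real-linear system
\begin{equation}\label{eq:linear}
\begin{aligned}
X_1f_1&=-i\mu Q\RE(2f_1+4f_2),&
X_3f_3&=-\sqrt3Q_0f_3-i\mu Q(f_3+2\bar f_4),\\
X_2f_2&=-i\mu Q\RE(4f_1+2f_2),&
X_4f_4&=-\sqrt3Q_0f_4-i\mu Q(f_4+2\bar f_3).
\end{aligned}
\end{equation}
Its components are coupled only when all the $X_l$ equal $\partial_\tau$. The
block acting on $(f_1,f_2)$ is nilpotent. The map
$\mathcal M(f_3,f_4)=-i\mu(f_3+2\bar f_4,f_4+2\bar f_3)$ satisfies
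$\mathcal M^2=3$, so that
\[
e^{\zeta\mathcal M}=\cosh(\sqrt3\zeta)
+\frac{\sinh(\sqrt3\zeta)}{\sqrt3}\,\mathcal M.
\]
We have $0\le Q\le Q_0$ if $j<n$, and $G\to0$ if $j=n$. Hence the propagator of
\eqref{eq:linear} is bounded by $B=C\log N$. Its matrix $\A$ satisfies
$B\eta\|Z\A\|_{3r_*}\lesssim H^{-3}\log^2N$. So Lemma~\ref{lem:transport}
applies to \eqref{eq:linear}.

Let $(m_3,m_4)=e^{-\sqrt3\zeta}e^{\zeta\mathcal M}(z_*,0)$, and
$c_l=m_l\Gamma_{j+1}^{[l]}$ for $l=3,4$. These functions are bounded. They
solve the two right equations of \eqref{eq:linear}: they vanish if $j=n$, and
$Q=Q_0$ on $\supp\Gamma_{j+1}$ if $j<n$. In the latter case, the choice of
$z_*$ gives $m_3=1+O(e^{-2\sqrt3G})$ where $\zeta=G$.

\emph{Step 3: the iteration.} Let
$\varphi^0=\varphi^\inn(x-R(\tau+10)e_1)$. We define the unknown $f$ by
\begin{gather*}
a_0=a+N^{-\delta/4}f_0,\qquad\varphi=\varphi^0+N^{3\delta}f_\varphi,\\
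a_l=e^{i\Theta_l}\big(\chi^{[l]}+\gamma_j^{1/2}f_l\big)\quad(l=1,2),\qquad
a_l=e^{i\Theta_l}\rho\,(c_l+f_l)\quad(l=3,4).
\end{gather*}
For non-characteristic $k$, we set $a_k=N^{-1/2}f_k$ if $k_3$ is even, and
$a_k=N^{-1/2}\rho f_k$ if $k_3$ is odd. We denote by $f_*$ the family of these
$f_k$. When $k_3$ is odd, every monomial in $F_k$ contains a factor $\rho$.
Also, $\rho^{-1}Z^\beta\rho$ is bounded for $|\beta|\le2$. So we can divide the
corresponding equations by $\rho$ without any loss.

Recall that $\eps N$, $E$ and $R$ are moderate, and that the first derivatives
of $\varphi$ are of the form $N^{6\delta}\E_1$. By (P2), equations
\eqref{eq:phi}, \eqref{eq:a0} and \eqref{eq:ak} become
\begin{equation}\label{eq:sys1}
X_0(f_0,f_\varphi)=N^{-\delta/10}\E_1+N^{-1/4}\E_2,\qquad f_*=N^{-1/4}\E_2.
\end{equation}
We claim that \eqref{eq:al} becomes the system \eqref{eq:linear} with a source
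of the form
\begin{equation}\label{eq:sys2}
\gamma_j^{1/2}\Big(\frac G\eta\,\E_0^\flat+\E_1+R\,\E_1^\sharp\Big)
+N^{-1/4}\E_2.
\end{equation}
Here $\E_0^\flat$ is supported in $\supp a$, and $\E_1^\sharp$ is supported in
$|\tau|\le4/R$.

Consider first the linear terms. We have
\[
D_l-X_l=(\nabla S_l-v_l)\cdot\nabla+(1-\ell')v_l\cdot\nabla,
\]
and $\Delta S_l=O(1/R)$. Since $\gamma_j^{-1/2}E/R\le\gamma_j^{1/2}$, these
contribute to $\E_1$ and $\E_1^\sharp$ in \eqref{eq:sys2}. The term
$\eps\Delta a_l$ goes into $N^{-1/4}\E_2$.

Now consider $\eps F_l$. The part $F_l^*$, and the term $m=\si$ of
\eqref{eq:binom}, go into $N^{-1/4}\E_2$. Replacing $a_0$ by $a$ in the other
terms costs $N^{-\delta/4}$ times a moderate factor, which goes into $\E_1$.
The term $m=0$ is then cancelled by $X_l\Theta_l$. The terms $2\le m<\si$ are
of the form $H^{-2}G\eta^{-1}\E_0^\flat$. The term $m=1$ is
$\eps c_\si|a|^{2\si-2}(|u|^2u)_l$. By (P1), its coefficient equals
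$Q_0\prod_{i\ge2}g_j^{2\si-2}(x_i)$, up to $\gamma_jG\eta^{-1}\E_0^\flat$.
Furthermore
\begin{align*}
(|u|^2u)_1&=(|a_1|^2+2|a_2|^2+2|a_3|^2+2|a_4|^2)a_1+2a_3a_4\bar a_2,\\
(|u|^2u)_3&=(2|a_1|^2+2|a_2|^2+|a_3|^2+2|a_4|^2)a_3+2a_1a_2\bar a_4,
\end{align*}
and symmetrically for $l=2,4$. We use $\Theta_1+\Theta_2=\Theta_3+\Theta_4$ and
$\rho^2=H^{-2}\E_0$. On $\supp a$, this gives
\begin{align*}
e^{-i\Theta_1}\big((|u|^2u)_1-3\chi^2a_1\big)
&=\gamma_j^{1/2}\chi^2\RE(2f_1+4f_2)+\gamma_j\E_0,\\
\rho^{-1}e^{-i\Theta_3}\big((|u|^2u)_3-3\chi^2a_3\big)
&=\chi^2\big(c_3+f_3+2\bar c_4+2\bar f_4\big)+\gamma_j^{1/2}\E_0.
\end{align*}
The subtracted terms are those cancelled by the part $3Q$ of $X_l\Theta_l$.
Finally $X_l\rho=\sqrt3Q_0\rho$, and $(c_3,c_4)$ solves \eqref{eq:linear}. The
claim follows.

We integrate from $\tau=-10$ with zero data. We apply
Lemma~\ref{lem:transport}(2) to $\E_0^\flat$, and
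Lemma~\ref{lem:transport}(1) to the other terms, using $\omega'\ge R$ for
$\E_1^\sharp$. Since $E_0\ge J/\eta$, the term $E_0^{-1}$ is harmless. By
\eqref{eq:sys1} and \eqref{eq:sys2}, Lemma~\ref{lem:iter} applies with
$\gamma=\gamma_j^{1/2}\log^2N$. Hence
$\|f\|_{r_*}\lesssim\gamma_j^{1/4}\log N\lesssim\gamma_{j+1}$.

This gives the stated bounds and point (1). For point (2), integrate the
equation for $\Theta_1$, using (P1), $G\to0$ and $N/(LW_n)=M$.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:all} and \ref{theo:mod}}
Fix $-1\le s<0$, and then $n$ such that $(1+\delta)^n|s|>1$.

\emph{The chain of collisions.} The $j$-th collision is described as in
Section~\ref{sec:collision} in some Galilean frame, which we call frame $j$.
Its four weak waves form \emph{generation $j$}. The first packet is the plane
beam $H_0\Gamma_0$, placed at $-10R_0e_1$ with velocity $W_0e_1$ in frame $0$.
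It satisfies (P1) and (P2), and we count it as generation $-1$.

After the $j$-th collision, $j<n$, we continue the signal up to $t_{j+1}$ by
Lemma~\ref{lem:beam}, with $A=1/H_j$, $\varphi^\inn=\Theta_3$ and
$\Phi=N_j^{3\delta}$. This is allowed by \eqref{eq:scales}, since
$\Jac\ge1/(2L_{j+1})$ and $H_j^{-2\si}L_{j+1}^\si=N_{j+1}$. At time $t_{j+1}$,
let $h=V_j(t_{j+1}-t_j^*)$ and
\[
\tilde x=(x_1,L_{j+1}x_2,x_3-h,x_4,\dots,x_d).
\]
The formulas for the rays give
\[
L_{j+1}\Jac=1+O(L_{j+1}/R_j),\qquad\tilde x=y+O(L_{j+1}/R_j),
\]
uniformly for $y$ in a fixed complex ball. Composition with these uniformly
analytic maps preserves the classes $\G$. By
Proposition~\ref{prop:collision}(1), the amplitude of the signal is therefore
\[
H_j^{-1}L_{j+1}^{1/2}\big(\Gamma_{j+1}(\tilde x)+e\big)
=H_{j+1}\big(\Gamma_{j+1}(\tilde x)+e\big),
\]
where $e\in\G(\gamma_{j+1},H_j^{803}L_{j+1})$ as a function of $x$. Note that
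$H_j^{803}L_{j+1}\le H_j^{808}=H_{j+1}^{800}$.

To define frame $j+1$, we exchange $x_1$ and $x_2$, and subtract $h$ from
$x_3$. We then apply a Galilean transform along the new $e_1$, so that the
origin of frame $j$ has first coordinate $W_{j+1}(t-t_{j+1}^*)$. In this frame
the signal satisfies (P1). It also satisfies (P2), by \eqref{eq:scales} and
because its distance to its axis is $\approx R_j/L_{j+1}\to\infty$. It is the
packet of the next collision.

All the other outgoing waves are continued up to $t_{n+1}$ by
Lemma~\ref{lem:beam}, with $\Phi=N_i^{3\delta}$ on each $I_i$. The idlers
diverge. By \eqref{eq:scales}, an old signal moves by $o(1)$ in its own frame
after $t_{j+1}$, so it keeps $\Jac\ge1/(2L_{j+1})$.

The incoming waves \eqref{eq:incoming} are continued backward to $t=0$ by the
same lemma, with $E=\Phi=1$, on $I_{j-1},\dots,I_0$ in turn. The incoming
signal has $\Jac\ge1$ in the past. There is no incoming idler, so no beam meets
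its axis.

\emph{There are no other interactions.} Outside the $j$-th collision, the waves
of generation $j$ are pairwise disjoint, because their velocities are
$V_j(v_l+O(1/R_j))$ in frame $j$. In that frame, they satisfy $|x_1|\le1$ at
all times.

By induction on $j\ge1$, the older generations lie within a distance
$C(R_{j-1}^2+W_{j-1}|t-t_j^*|)$ of the point $W_j(t-t_j^*)e_1$. They can
therefore meet generation $j$ only if $|t-t_j^*|\lesssim R_{j-1}^2/W_j$. At
such times, generation $j$ lies in $|x_3|\le C+CR_{j-1}^2/R_j=o(R_{j-1})$. At
the same times, and at all later ones, every older beam except the $j$-th
packet lies in $x_3\le-R_{j-1}/2$. Indeed the frames have no relative velocity
along $e_3$, only signals move upward, and old signals move by $o(1)$. Finally,
the $j$-th packet lies in $|x_1-W_j(t-t_j^*)|\le C$ at the times in question.
So it meets generation $j$ only during the $j$-th collision. This last fact is
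clear for $j=0$ too.

The sum $\psi_\app$ of all these pieces is thus accurate to order $J_j$ on
$I_j$. There it satisfies
$|\partial^\beta\psi_\app|\lesssim H_{j+1}\Lambda^{|\beta|}$. By
\eqref{eq:scales}, Lemma~\ref{lem:stab} applies. We apply it in the frame where
pump $1$ of generation $n$ is at rest, with its tube equal to $\mathcal K$
during the last collision at $\tau=10$. We obtain a Schwartz solution $\psi$ on
$[0,t_{n+1}]$, with $t_{n+1}\to0$ and $\sup_t\|\psi-\psi_\app\|_\Sigma\to0$.

\emph{The final state.} In the last collision, we choose $\chi\ge0$ supported
where $2^nx_2\in[0.7,0.8]$ and $|x_i|\le2^{-n-1}$ for $i\ne2$. On this set,
$\Theta_\infty=-M(\kappa_1x_2+\kappa_2)$, where $\kappa_1\ne0$ and $\kappa_2$
depend only on $g$, $n$, $\si$ and $\mu$. We take $\alpha=M\kappa_1x_2$. Fix
$\phi\in C_c^\infty$, equal to $1$ on $\mathcal K$ and supported within
distance $1$ of $\mathcal K$. At time $t_{n+1}$, no other beam meets
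$\supp\phi$. By Proposition~\ref{prop:collision}(2),
\begin{equation}\label{eq:final}
\Big|\int\psi(t_{n+1})\phi\,dx\Big|\to\int\chi\,dx.
\end{equation}

\emph{The data.} The norm of $M^{1,1}_s$ is invariant under translations, and
that of $M^{1,1}$ is also invariant under modulations. We use
Lemmas~\ref{lem:mod} and \ref{lem:beam} to estimate each beam at $t=0$.
\begin{itemize}
\item Pump $1$ of generation $n$ is a translate of $\chi e^{i\alpha}+o(1)$, the
error being small in $\Sigma$. Its norm in $M^{1,1}_s$ is at most
$C_1M^s+o(1)$, where $C_1$ does not depend on $M$.
\item The other pumps and the first packet have frequency
$\gtrsim V_n\ge H_n$. Their profiles are $O(H_0)$ in $\Sigma$. Their norms are
$O(H_0H_n^s)$, which tends to zero by the choice of $n$.
\item In frame $j$, the incoming signal of generation $j<n$ is supported in
$|x|\le N_j$, and each derivative costs at most $CN_j$. Its norm in $\Sigma$,
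hence in $M^{1,1}$, is $O(e^{-\sqrt3G_j}N_j^{2d+1})=O(1/N_j)$.
\end{itemize}
Therefore
\begin{equation}\label{eq:initial}
\limsup_{H_0\to\infty}\|\psi(0)\|_{M^{1,1}_s}\le C_1M^s.
\end{equation}

\emph{Conclusion.} Given $m\in\N$, take $s=-1/m$ and the corresponding $n$.
Choose $\chi$ with $\int\chi>m$, then $M$ with $C_1M^s<1/m$, and then $H_0$
large. By \eqref{eq:final} and \eqref{eq:initial}, we obtain a solution
$\psi_m$ on an interval $[0,T_m]$ such that
\[
T_m<\frac1m,\qquad\|\psi_m(0)\|_{M^{1,1}_{-1/m}}<\frac1m,\qquad
\Big|\int\psi_m(T_m)\phi\,dx\Big|>m.
\]
The function $\phi$ does not depend on $m$. So $(\psi_m)$ is an inflating
sequence, and its data tend to zero in $M^{1,1}_s$ for every $s<0$.
Lemma~\ref{lem:mod}(1) completes the proof. \qed

\end{document}
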